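\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Gb}{\overline G}

\begin{document}

\title[Classical groups with independence number $4$]{A short proof of the recognition theorem for simple classical groups with prime graph independence number $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grechkoseeva and Rodionov proved that a finite group with the same element orders as one of the simple groups $L_8(q)$, $U_8(q)$, $O_{10}^\pm(q)$, $O_{12}^+(q)$, where $q$ is odd, is almost simple and has that group as its socle. We give a shorter proof. It needs no machine computation and does not assume that the prime graph is connected.
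\end{abstract}

\maketitle

\section*{Introduction}

The \textit{spectrum} $\omega(G)$ of a finite group $G$ is the set of orders of its elements, and two groups are \textit{isospectral} when their spectra agree. To solve the \textit{problem of recognition by spectrum} for $G$ is either to list the finite groups isospectral to $G$ or to show that there are infinitely many of them. For simple groups this has now been done; see \cite{GSV} for the last step and \cite{Survey} for the earlier history.

The final stages of this work were organized by means of the \textit{prime graph} $GK(G)$. Its vertices are the primes dividing $|G|$, and distinct primes $r$, $s$ are adjacent when $rs\in\omega(G)$. The largest size of a coclique in $GK(G)$ is denoted by $t(G)$. The three theorems below are due to Grechkoseeva and Rodionov \cite{GR}. The general solution in \cite{GSV} relies on them, and we know of no other proof.

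\begin{theorem}\label{t:t4}
The problem of recognition by spectrum is solved for every finite simple classical group $L$ of odd characteristic with $t(L)=4$.
\end{theorem}

We use the Atlas names for simple groups, with $L_n^+=L_n$ and $L_n^-=U_n$. By \cite[Tables 2 and 3]{VV11}, a group in Theorem~\ref{t:t4} has type $L_3^\pm$, $L_7^\pm$, $S_8$, $O_9$, $O_8^-$, $L_8^\pm$, $O_{10}^\pm$ or $O_{12}^+$. The first five types have disconnected prime graphs, and for all such simple groups the problem is solved \cite[Theorem~2]{Pan}. Moreover, the almost simple groups isospectral to their socles are known \cite[Theorem~3.7]{Survey}. Thus Theorem~\ref{t:t4} comes down to the following statement.

\begin{theorem}\label{t:cor}
Let $q$ be odd and let $L$ be $L_8^\pm(q)$, $O_{10}^\pm(q)$ or $O_{12}^+(q)$. Then every finite group isospectral to $L$ is almost simple with socle isomorphic to $L$.
\end{theorem}

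Earlier results, collected in Lemma~\ref{l:red}, leave a single possibility to be excluded. This is the substance of \cite{GR} and of the present paper.

\begin{theorem}\label{t:main}
Let $L$ be as in Theorem~\ref{t:cor} and let $G$ be a finite group with $\omega(G)=\omega(L)$. Then no composition factor of $G$ is a simple classical group over a field of characteristic coprime to $q$.
\end{theorem}

Let $S$ be such a factor and let $p$ be the prime dividing $q$. The proof in \cite{GR} treats $t(S)\geq7$, $t(S)=6$ and $t(S)=5$ separately. For $t(S)=4$ it goes through the pairs $(L,S)$ using Diophantine equations, polynomial gcd computations in GAP and searches over small fields. Our proof differs in two ways. First, one estimate excludes all $S$ with $t(S)\geq5$. Second, for $t(S)=4$ and $L\neq O_{12}^+(q)$ we locate $p$ in $GK(S)$. A configuration of five primes around $p$ leaves only two pairs $(L,S)$, each of which takes a few lines; the case $L=O_{12}^+(q)$ is a direct comparison of sizes. We also need no results on modules in the defining characteristic of $S$, and no separate treatment of $S=L_2(u)$ or of disconnected prime graphs.

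The framework is taken from \cite{GR}, although no result of that paper is assumed. This includes the two primes without common neighbours (already present in \cite{YGV}) and the idea of bounding by $q\pm1$ the part of $|S|$ whose primes also divide the order of the solvable radical. Our Lemmas \ref{l:outer}, \ref{l:eta} and \ref{l:regular} are variants of Lemmas 4.4, 3.1 and 3.3 of \cite{GR}, which in turn draw on \cite{GZ}. The comparison of two groups of type $L_8^\pm$ in Proposition~\ref{p:last} also follows \cite{GR}. The idea of examining the place of $p$ in $GK(S)$ comes from Vasil'ev's work on large dimensions \cite{Vas15}.

Section~\ref{s:prel} fixes notation and recalls general results, and Section~\ref{s:graph} records what we need about prime graphs and spectra. In Section~\ref{s:large} we show that $t(S)=4$, and in Section~\ref{s:t4} we finish the proof.

\section{Notation and known results}\label{s:prel}

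We write $\pi(a)$ for the set of prime divisors of an integer $a$ and $(a)_r$ for the highest power of a prime $r$ dividing $a$. For a group $X$, we put $\pi(X)=\pi(|X|)$ and let $\exp_r(X)$ be the exponent of a Sylow $r$-subgroup. An element order is \textit{maximal} if it is maximal under divisibility.

Let $|a|>1$ and $i\geq3$. Then $R_i(a)$ is the set of primes modulo which $a$ has order $i$, and $k_i(a)=\prod_{r\in R_i(a)}(a^i-1)_r$. By $\Phi_i$ and $\varphi$ we denote the cyclotomic polynomials and Euler's function.

\begin{lemma}\label{l:cyc}
Let $|a|>1$ and $i\geq3$.
\begin{enumerate}
\item The primes in $R_i(a)$ are congruent to $1$ modulo $i$, and $R_i(a)\neq\varnothing$ unless $(a,i)$ is $(2,6)$ or $(-2,3)$.
\item $k_i(a)$ equals $\Phi_i(a)$ or $\Phi_i(a)/r$, where $r$ is the largest prime dividing $i$. If $i\in\{3,5,7\}$, then $k_i(a)=k_{2i}(-a)=\Phi_i(a)/(i,a-1)$. If $i$ is a power of $2$, then $k_i(a)=(a^{i/2}+1)/(2,a-1)$.
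\item $|a|^{\varphi(i)}/2\leq\Phi_i(a)\leq2|a|^{\varphi(i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), see \cite[Lemmas 2.2 and 2.4]{YGV}; for (3), see \cite[Section~4]{PR}.
\end{proof}

In the next two lemmas, $L$ and $G$ are as in Theorem~\ref{t:main}, $K$ is the solvable radical of $G$, and $\Gb=G/K$.

\begin{lemma}\label{l:str}
\begin{enumerate}
\item $K$ is nilpotent, and $S\leq\Gb\leq\Aut S$ for a nonabelian simple group $S$.
\item A coclique of $GK(G)$ of size at least $3$ contains at most one prime dividing $|K||\Gb/S|$.
\item An odd prime not adjacent to $2$ in $GK(G)$ does not divide $|K||\Gb/S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Nilpotency is \cite[Theorem 1]{YGV}. The rest is proved in \cite{Vas05,VG}; see \cite[Lemma 2.5]{YGV}.
\end{proof}

\begin{lemma}\label{l:red}
Either $S\simeq L$ and $K=1$, or $S$ is a classical group of characteristic coprime to $q$.
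\end{lemma}

\begin{proof}
By \cite[Theorem 3.8]{Survey}, $S$ is of Lie type, and $S\simeq L$ if its characteristic divides $q$. By \cite[Theorem 1]{GP}, $S$ is not exceptional. By \cite[Theorem 3.6]{Survey}, no proper cover of $L$ is isospectral to $L$.
\end{proof}

\begin{lemma}\label{l:hh}
Let $K$ be a normal nilpotent subgroup of a finite group $G$ and let $S\leq G/K\leq\Aut S$, where $S$ is a simple classical group over a field of order $u$ and characteristic $v$. Let $r\in\pi(K)\setminus\{v\}$.
\begin{enumerate}
\item Let $s\neq r$ be an odd prime dividing the order of a proper parabolic subgroup of $S$, with $s\neq v$ if $S=L_2(u)$. Then $rs\in\omega(G)$.
\item Suppose that $r$ is odd, is not a Fermat prime, and is not adjacent in $GK(G)$ to some other prime of $\pi(S)$. If a proper parabolic subgroup of $S$ has an element $g$ of order $r^a$, then $r^{a+1}\in\omega(G)$.
\end{enumerate}
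\end{lemma}

\begin{proof}
Passing to a quotient, we may assume that $K$ is an elementary abelian $r$-group, and so an $S$-module.

(1) For $s\neq v$ this is \cite[Lemma 2.16]{YGV}. If $s=v$, then $S$ has an elementary abelian subgroup of order $v^2$, which cannot act on $K$ fixed-point-freely.

(2) The nonadjacency shows that $S$ acts on $K$ nontrivially, and hence faithfully. Let $U$ be the unipotent radical of the parabolic subgroup. Since $C_S(U)\leq U$ \cite[Theorem 2.6.5]{GLS}, the solvable group $U\langle g\rangle$ has no nontrivial normal $r$-subgroup. As $r$ is odd and not a Fermat prime, the Hall--Higman theorem \cite[Theorem~B]{HH} says that the minimal polynomial of $g$ on $K$ is $(x-1)^{r^a}$. So some preimage of $g$ has order $r^{a+1}$.
\end{proof}

\section{Prime graphs and spectra of the groups involved}\label{s:graph}

This section consists of facts read off from the known spectra of classical groups (\cite{But08} and \cite{But10}, corrected in \cite[Lemma 2.3]{Gr16}) and from the adjacency criteria and tables of cocliques in \cite{VV05,VV11}.

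Let $L$ be $L_8^\varepsilon(q)$, $O_{10}^\varepsilon(q)$ or $O_{12}^+(q)$, where $q$ is a power of an odd prime $p$ and $\varepsilon=+$ in the last case. We abbreviate $R_i(\varepsilon q)$ and $k_i(\varepsilon q)$ to $R_i$ and $k_i$, and $r_i$ stands for any prime in $R_i$. Table~\ref{tab:L} defines two numbers $m_x$ for each $L$. They are coprime. We call their indices $y$ and $z$, in such a way that $m_z$ is odd; for $L=L_8^\varepsilon(q)$ we take $z=7$ unless $16$ divides $q-\varepsilon$. The primes in the last column of the table are called \textit{large}.

\begin{table}[ht]
\caption{The groups $L$}\label{tab:L}
\renewcommand{\arraystretch}{1.6}
$\begin{array}{|l|ll|l|}
\hline
L&\multicolumn{2}{c|}{m_y\text{ and }m_z}&\text{Cocliques}\\
\hline
L_8^\varepsilon(q)&m_7=\frac{q^7-\varepsilon}{(8,q-\varepsilon)},&m_8=\frac{q^8-1}{(8,q-\varepsilon)(q-\varepsilon)}&\{r_5,r_6,r_7,r_8\},\ \{r_4,r_5,r_6,r_7\}\\
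O_{10}^\varepsilon(q)&m_5=\frac{q^5-\varepsilon}{(4,q-\varepsilon)},&m_8=\frac{(q^4+1)(q+\varepsilon)}{(4,q-\varepsilon)}&\{r_3,r_5,r_6,r_8\},\ \{r_3,r_4,r_5,r_8\}\\
O_{12}^+(q)&m_5=\frac{q^5-1}{2},&m_{10}=\frac{q^5+1}{2}&\{r_5,r_6,r_8,r_{10}\},\ \{r_3,r_5,r_8,r_{10}\}\\
\hline
\end{array}$
\end{table}

\begin{lemma}\label{l:L}
\begin{enumerate}
\item $t(L)=4$, and the sets in Table~\ref{tab:L} are cocliques for every choice of the primes $r_i$.
\item For $x\in\{y,z\}$, each element order of $L$ divisible by $r_x$ divides $m_x$. Hence $r_z$ is not adjacent to $2$, the primes $r_y$ and $r_z$ have no common neighbours, and $\{r,r_y,r_z\}$ is a coclique for each $r\in\pi(L)\setminus\pi(m_ym_z)$, in particular for $r=p$.
\item If $r\geq11$ or $r\nmid q(q^2-1)$, then each maximal element order divisible by $r$ is divisible by $\exp_r(L)$.
\item If $r\geq7$ divides $q-\eta$, where $\eta=\pm1$, then $\exp_r(L)=(q-\eta)_r$, except that $\exp_7(L)=7(q-\varepsilon)_7$ if $L=L_8^\varepsilon(q)$ and $7\mid q-\varepsilon$.
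\item Put $f=5$ for $L=L_8^\varepsilon(q)$ and $f=3$ for $L=O_{10}^\varepsilon(q)$. In these groups $p$ is adjacent to each of $r_f$, $r_4$, $r_6$, but no element order is divisible by $p$ and two of these primes.
\item $k_i>q^4/6$ for $i\in\{5,7,8,10\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are in the sources quoted. A maximal element order other than $m_y$, $m_z$ is, up to powers of $2$ and $p$, a least common multiple of numbers $q^m\pm1$ with $m\leq6$. Also $\exp_p(L)=p$ for $p\geq11$. This gives (3) and (4). In (5), the only adjacent pair among the three primes is $r_4$, $r_6$ in $O_{10}^\varepsilon(q)$. An element of order $r_4r_6$ has irreducible blocks of dimensions $4$ and $6$ and so commutes with no element of order $p$. For (6), note that $k_8>q^4/2$, $k_7\geq q^6/14$ and $\Phi_5(\pm q)>q^4-q^3$, and that $k_5(\pm q)\neq\Phi_5(\pm q)$ only if $q\geq9$.
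\end{proof}

Now let $S$ be a simple classical group over a field of order $u=v^\alpha$, with $v$ prime. A \textit{class} of $S$ is a nonempty set $R_i(u)\subseteq\pi(S)$, where $i\geq3$. The classes partition $\pi(S)\setminus\pi(v(u^2-1))$, and $k_i(u)\in\omega(S)$ for each of them. A prime $s\geq5$ in $\pi(S)$ is \textit{anisotropic} if it divides the order of no proper parabolic subgroup.

\begin{lemma}\label{l:S}
\begin{enumerate}
\item The anisotropic primes are pairwise adjacent in $GK(S)$, and $u$ has the same order modulo all of them. If a class $R_i(u)$ contains none of them, then a proper parabolic subgroup has an element of order $k_i(u)$.
\item Let $t(S)\geq5$. There are $t(S)$ classes, all different from $R_4(u)$, such that primes from distinct ones are not adjacent in $GK(S)$. An odd element order of $S$ with no prime divisor adjacent to $2$ divides $k_j(u)$ for some class $R_j(u)$.
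\item If $t(S)\geq5$ and $S\neq L_{11}(2)$, then $\varphi(j)\leq6(t(S)-4)$ for every class $R_j(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the Levi factors of the stabilizers of a singular point and of a maximal totally singular subspace. They show that the order of $u$ modulo an anisotropic prime is $n$ for $L_n(u)$, twice the odd one of $n-1$, $n$ for $U_n(u)$, $2n-2$ for $O_{2n}^+(u)$, and $2n$ for $S_{2n}(u)$, $O_{2n+1}(u)$, $O_{2n}^-(u)$. These primes divide the order of one cyclic torus. For every other class, $k_i(u)$ is an element order in one of the two Levi factors.

(2) See \cite[Tables 2 and 3]{VV11} and \cite[Tables 4 and 6]{VV05}.

(3) The number $\varphi(j)$ is even and at most the untwisted Lie rank of $S$. By \cite[Tables 2 and 3]{VV11}, this rank is at most $2t(S)-1$, which suffices if $t(S)\geq6$. If $t(S)=5$, then $S$ is $L_9^\pm(u)$, $L_{10}^\pm(u)$ or a group of rank at most $7$, so $\varphi(j)\leq6$.
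\end{proof}

In Table~\ref{tab:S} we write $Q_i=R_i(\tau u)$, where $\tau=+$ if the name of $S$ does not involve $\tau$. The sets in the columns $\Theta$ and $\Theta'$ are called the \textit{entries} of $S$.

\begin{table}[ht]
\caption{The groups $S\neq L_3^\pm(u)$ with $t(S)=4$ and $u>2$}\label{tab:S}
\renewcommand{\arraystretch}{1.2}
$\begin{array}{|l|l|l|l|}
\hline
S&\Theta&\Theta'&\text{Other classes}\\
\hline
L_7^\tau(u)&Q_4,Q_5,Q_6,Q_7&&Q_3\\
S_8(u),\ O_9(u)&Q_3,Q_4,Q_6,Q_8&&\\
O_8^-(u)&Q_3,Q_6,Q_8&Q_4,\{v\}&\\
O_{10}^\tau(u)&Q_3,Q_5,Q_8&Q_4,Q_6&\\
L_8^\tau(u)&Q_5,Q_6,Q_7&Q_4,Q_8&Q_3\\
O_{12}^+(u)&Q_5,Q_8,Q_{10}&Q_3,Q_6&Q_4\\
\hline
\end{array}$
\end{table}

\begin{lemma}\label{l:S4}
Suppose that $t(S)=4$, $u>2$, and $GK(S)$ has a coclique of size $4$ not containing $3$. Then $S$ is in Table~\ref{tab:S}, and the following hold in $S$.
\begin{enumerate}
\item A coclique of size $4$ consists of one prime from each entry in $\Theta$ and, if $\Theta'$ is nonempty, one prime from an entry in $\Theta'$. Primes from different entries are adjacent exactly when both entries are in $\Theta'$.
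\item If $s\in Q_i\subseteq\pi(S)$, then $\exp_s(S)=(k_i(\tau u))_s$, and each maximal element order divisible by $s$ is divisible by $k_i(\tau u)$.
\item If $S\neq L_7^\tau(u)$, then an odd prime divisor of $u^2-1$ is adjacent to at least three primes of each coclique of size $4$.
\item In $L_8^\tau(u)$, the entries not adjacent to $Q_3$ are $Q_7$ and $Q_8$. In $O_{12}^+(u)$, the entries not adjacent to $Q_4$ are $Q_5$ and $Q_{10}$, and these contain all primes not adjacent to $2$.
\item If $S\neq O_{12}^+(u)$, then each prime $s\neq v$ in an entry divides an element order greater than $u^4/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The list and (1) are in \cite[Tables 2 and 3]{VV11}, and (2)--(4) follow directly from the spectra. In (5) one of the following element orders works, where $d=(2,u-1)$:
$$\frac{u^4\pm1}{d},\quad\frac{(u^3\pm1)(u\mp1)}{d},\quad\frac{u^5-\tau}{(4,u-\tau)},\quad\frac{u^6-1}{(7,u-\tau)},\quad k_7(\tau u).\qedhere$$
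\end{proof}

\section{Proof of Theorem \ref{t:main}: Reduction to $t(S)=4$}\label{s:large}

Assume that Theorem~\ref{t:main} is false. We keep the notation of Lemma~\ref{l:str} and Section~\ref{s:graph}, so that $S$ is a classical group over a field of order $u=v^\alpha$ and $v\neq p$. Adjacency refers to $GK(G)=GK(L)$ unless $GK(S)$ is named. Since $\omega(S)\subseteq\omega(L)$, primes of $\pi(S)$ that are not adjacent are not adjacent in $GK(S)$ either.

\subsection{The radical and the outer automorphisms}

\begin{lemma}\label{l:K}
No large prime other than $v$ divides $|K|$.
\end{lemma}

\begin{proof}
Let $r\neq v$ be a large prime dividing $|K|$, and take a coclique from Table~\ref{tab:L} containing $r$. Its other three primes lie in $\pi(S)$ by Lemma~\ref{l:str}(2). At most one of them is $v$ and at most one is anisotropic. The remaining one is adjacent to $r$ by Lemma~\ref{l:hh}(1), a contradiction.
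\end{proof}

\begin{lemma}\label{l:outer}
Let $r$ be an odd prime dividing $|\Gb/S|$; if $r=3$, assume that $S$ is in Table~\ref{tab:S}. Let $i\geq3$, and suppose that each $s\in R_i$ is distinct from $r$ and lies with $r$ in a coclique of size $3$. Then $k_i\equiv1\pmod r$.
\end{lemma}

\begin{proof}
Let $s\in R_i$. Then $s\geq5$, and $s\in\pi(S)$ by Lemma~\ref{l:str}(2). It suffices to show that $r\mid s-1$.

Suppose that $S=L_n^\tau(u)$ and $r\mid(n,u-\tau)$, so that $n\geq5$. In $GK(S)$, the prime $r$ is adjacent to all primes outside $R_{n-1}(\tau u)\cup R_n(\tau u)$. So $s$ lies in this set, and a Sylow $s$-subgroup of $S$ is cyclic. By the Frattini argument, it is normalized by an element of $\Gb$ of order $r$. This element acts on it fixed-point-freely, whence $r\mid s-1$.

In all other cases $u=u_0^r$ and $\Gb$ contains a conjugate of a field automorphism of order $r$ \cite[Theorem 2.5.12]{GLS}. Its centralizer in $S$ contains a group $S_0$ of the same type over the field of order $u_0$, and $s\nmid|S_0|$. Hence $s\neq v$, and $s$ divides a factor $u^m\pm1$ in the order formula for $S$ but does not divide $u_0^m\pm1$. Thus raising to the power $r$ is not injective modulo $s$, and again $r\mid s-1$.
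\end{proof}

\begin{lemma}\label{l:large}
No large prime outside $R_4$ divides $|\Gb/S|$. Hence all such primes lie in $\pi(S)$, and $GK(S)$ has a coclique of size $4$ not containing $3$.
\end{lemma}

\begin{proof}
Let $r\notin R_4$ be a large prime dividing $|\Gb/S|$. If $r\notin R_8$, then Lemma~\ref{l:outer} applies with $i=8$, and $r$ divides $k_8-1=(q^4-1)/2$. If $r\in R_8$, then it applies with both $i=3$ and $i=6$ (for $L_8^\varepsilon(q)$, use the coclique $\{r_3,r_7,r_8\}$). One of $k_3$, $k_6$ equals $q^2\pm q+1$, so $r$ divides $q(q\pm1)$. Both conclusions are absurd. The second assertion now follows from Lemma~\ref{l:K}.
\end{proof}

\begin{lemma}\label{l:eta}
Suppose that $\sigma=\pi(K)\setminus\{v\}$ is nonempty. Then $\sigma\subseteq\pi(q-\eta)$ for some $\eta=\pm1$, and one of $r_y$, $r_z$ is anisotropic and adjacent to no prime of $\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:large}, we have $r_y,r_z\in\pi(S)$ and $S\neq L_2(u)$. One of these two primes, say $r_x$, is not anisotropic. By Lemmas \ref{l:K} and \ref{l:hh}(1), the primes of $\sigma$ are not large and are adjacent to $r_x$, so they divide $m_x$. By Table~\ref{tab:L}, the prime divisors of $m_x$ that are not large all divide the same number $q-\eta$. The other one of $r_y$, $r_z$ has no common neighbours with $r_x$, so it is anisotropic by Lemma~\ref{l:hh}(1).
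\end{proof}

Call a prime $r\in\pi(S)\setminus\pi(K)$ \textit{regular} if either $r\nmid|\Gb/S|$, or $r$ lies in a class of $S$ and satisfies the hypothesis of Lemma~\ref{l:L}(3).

\begin{lemma}\label{l:regular}
If two regular primes are adjacent, then they are adjacent in $GK(S)$.
\end{lemma}

\begin{proof}
For a regular prime $r$, put $r^*=r$ if $r\nmid|\Gb/S|$ and $r^*=\exp_r(L)$ otherwise. In the second case $r$ lies in a class $R_i(u)$, so $(|\Out S|)_r=(\alpha)_r$. Write $u=u_1^{(\alpha)_r}$. Then $u_1\equiv u\pmod r$, so $r\mid u_1^i-1$ and $r^*\geq(u^i-1)_r\geq r(\alpha)_r$. In both cases, therefore, $r^*\nmid|\Gb/S|$.

If regular primes $r$ and $s$ are adjacent, then $r^*s^*\in\omega(G)$ by Lemma~\ref{l:L}(3). This number is coprime to $|K|$, so it lies in $\omega(\Gb)$, and hence $rs\in\omega(S)$.
\end{proof}

\begin{lemma}\label{l:two}
If $u=2$, then $t(S)\geq5$ and $S\neq L_{11}(2)$.
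\end{lemma}

\begin{proof}
Otherwise, by \cite[Tables 2 and 3]{VV11}, each odd prime in $\pi(S)$ divides some $2^i-1$ with $i\leq11$ or $i=14$. Among these primes, only $17$, $73$ and $89$ are congruent to $1$ modulo $8$, and no element order of $S$ is divisible by two of them or by the square of one. By Lemmas \ref{l:K} and \ref{l:large}, we have $k_8\in\omega(S)$, so $k_8\in\{17,73,89\}$. But $k_8=(q^4+1)/2$ is either $41$ or at least $313$.
\end{proof}

\subsection{Case $t(S)\geq5$}

\begin{prop}\label{p:t5}
$t(S)=4$.
\end{prop}

\begin{proof}
Suppose that $l=t(S)-4\geq1$. Take the $t(S)$ classes given by Lemma~\ref{l:S}(2); their primes are at least $7$. Call one of these classes \textit{hidden} if it contains no regular prime. By Lemma~\ref{l:regular} and the equality $t(L)=4$, at least $l$ of them are hidden.

For a hidden class $R_i(u)$, let $b_i$ be the largest divisor of $k_i(u)$ with $\pi(b_i)\subseteq\pi(K)$, and put $c_i=\prod_{r\in\pi(b_i)}\exp_r(L)$. We claim that
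\begin{equation}\label{e:c}
c_i^4>36u^6.
\end{equation}

A prime of $R_i(u)$ outside $\pi(K)$ can only be $7$, and then $7$ divides $|\Gb/S|$. So either $b_i=k_i(u)$, or else $i\in\{3,6\}$, $u=u_0^7$ and $k_{7i}(u_0)$ divides $b_i$. In particular, $b_i>1$. The anisotropic prime given by Lemma~\ref{l:eta} is regular, so it is not in $R_i(u)$. By Lemma~\ref{l:S}(1), a proper parabolic subgroup of $S$ has an element of order $k_i(u)$. If $i$ is not a power of $2$, then $R_i(u)$ contains no Fermat primes, and Lemma~\ref{l:hh}(2) yields $c_i\geq b_i\prod_{r\in\pi(b_i)}r$. By Lemma~\ref{l:cyc}, we obtain
$$
\begin{array}{ll}
c_i\geq k_i(u)\geq u^4/2&\text{if $i\geq8$ is a power of $2$},\\[2pt]
c_i\geq7(u^2-u+1)/3\geq7u^2/4&\text{if $i\in\{3,6\}$ and $b_i=k_i(u)$},\\[2pt]
c_i\geq43k_{7i}(u_0)\geq3u_0^{12}>3u^{3/2}&\text{if $i\in\{3,6\}$ and $b_i\neq k_i(u)$},\\[2pt]
c_i\geq(i+1)k_i(u)>\Phi_i(u)\geq u^4/2&\text{for all other $i$}.
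\end{array}
$$
Since $u\geq2$, each of these bounds implies \eqref{e:c}.

Let $\eta$ be as in Lemma~\ref{l:eta}. Let $B$ be the odd part of $q-\eta$, multiplied by $7$ if $L=L_8^\varepsilon(q)$ and $7\mid q-\varepsilon$. The numbers $c_i$ are pairwise coprime and divide $B$ by Lemma~\ref{l:L}(4). Next,
\begin{equation}\label{e:B}
B^4<18k_z.
\end{equation}
Indeed, if $B\leq(q+1)/2$, this follows from $k_z>q^4/6$. Otherwise $L=L_8^\varepsilon(q)$, $7\mid q-\varepsilon$ and $16\nmid q-\varepsilon$. Then $z=7$ and $q\geq13$, so
$$B^4\leq(49q/13)^4<210q^4<18q^6/14\leq18k_7.$$

Finally, $k_z\in\omega(S)$ by Lemma~\ref{l:str}(3). By Lemma~\ref{l:S}(2),(3) and Lemma~\ref{l:two}, it divides some $k_j(u)$ with $\varphi(j)\leq6l$, so $k_z\leq2u^{6l}$. Together with \eqref{e:c} and \eqref{e:B}, this gives $(36u^6)^l<B^4<36u^{6l}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:main}: Case $t(S)=4$}\label{s:t4}

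By Lemmas \ref{l:large} and \ref{l:two} and Proposition~\ref{p:t5}, we have $u>2$, and Lemma~\ref{l:S4} applies to $S$.

\begin{lemma}\label{l:o12}
If $S=O_{12}^+(u)$ and $L\neq L_8^\varepsilon(q)$, then $\Phi_5(\pm u)<q^4-q^3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:S4}(4), the prime $r_z$ divides one of the element orders $(u^5\pm1)/(2,u-1)$ of $S$. This order divides $m_z$, so $u^5-1\leq2m_z\leq(q^4+1)(q+1)$. Hence $u\leq q$, and $u\neq q$ because $v\neq p$. Thus $\Phi_5(\pm u)<u(u+1)^3\leq(q-1)q^3$.
\end{proof}

\begin{prop}\label{p:o12}
$L\neq O_{12}^+(q)$.
\end{prop}

\begin{proof}
Assume the contrary, and consider the four numbers $k_5$, $k_8$, $k_{10}$ and $k_3k_6$. Each is greater than $q^4/6$ and is at least $41$ (for $q=3$ they are $121$, $41$, $61$, $91$). Any four primes, one dividing each number, form a coclique of $GK(S)$. Fix three of these primes and vary the fourth. By Lemma~\ref{l:S4}(1), the four numbers correspond bijectively to the entries in $\Theta$ together with the union of the entries in $\Theta'$, if there are any, so that all prime divisors of a number lie in the corresponding set. By Lemmas \ref{l:K}, \ref{l:large} and \ref{l:S4}(2), a number corresponding to $Q_i$ divides $k_i(\tau u)$, and one corresponding to $Q_i\cup Q_j$ divides $k_i(\tau u)k_j(\tau u)$.

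If $S=O_{12}^+(u)$, it follows that all four numbers are at most $\Phi_5(u)$. But one of $k_5$, $k_{10}$ equals $\Phi_5(\pm q)>q^4-q^3$, contrary to Lemma~\ref{l:o12}.

So $S\neq O_{12}^+(u)$. Then $\Theta$ contains $Q_3$ or $Q_6$, and one of the four numbers is at most $u^2+u+1$. Hence $u\geq7$ and $q^4<6(u^2+u+1)<7u^2$. On the other hand, one of $r_5$, $r_{10}$ is not $v$, so Lemmas \ref{l:S4}(5) and \ref{l:L}(2) give $u^4/3<(q^5+1)/2$. As $u\geq7$, this forces $q\geq5$. But now $q^8<49u^4<74(q^5+1)$, which is false for $q\geq5$.
\end{proof}

From now on $L$ is $L_8^\varepsilon(q)$ or $O_{10}^\varepsilon(q)$, and $f$ is as in Lemma~\ref{l:L}(5).

\begin{lemma}\label{l:p4}
The prime $p$ is regular, and $R_4\subseteq\pi(S)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:eta}, $p\notin\pi(K)$. If $p$ divided $|\Gb/S|$, then Lemma~\ref{l:outer} applied to the cocliques $\{p,r_y,r_z\}$ would give $p\mid k_8-1=(q^4-1)/2$. So $p$ lies in $\pi(S)$ and is regular.

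Suppose that $r_4\notin\pi(S)$. By Lemma~\ref{l:K}, $r_4$ divides $|\Gb/S|$. Apply Lemma~\ref{l:outer} with $i=6$ if $L=L_8^\varepsilon(q)$ and with $i=3$ otherwise. It shows that $r_4$ divides $k_3(a)-1$, where $a=\pm q$. This number is $a(a+1)$ or $(a-1)(a+2)/3$. Since $r_4\mid a^2+1$, we get $r_4\mid a+2$ and then $r_4=5$. But $5\in\pi(u(u^4-1))\subseteq\pi(S)$.
\end{proof}

\begin{lemma}\label{l:five}
One of the following holds:
\begin{enumerate}
\item $L=L_8^\varepsilon(q)$, $S=L_8^\tau(u)$ and $R_8\subseteq Q_8$;
\item $L=O_{10}^\varepsilon(q)$, $S=O_{12}^+(u)$, $p\in Q_4$ and $R_8\subseteq Q_5\cup Q_{10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose any primes $r_f$, $r_4$, $r_6$, $r_y$, $r_z$. By Lemmas \ref{l:large} and \ref{l:p4}, each of them lies in a coclique of size $4$ in $GK(S)$, and so in an entry of $S$. Those of $r_f$, $r_4$, $r_6$ that differ from $v$ are regular, so they are adjacent to $p$ in $GK(S)$ by Lemma~\ref{l:regular}.

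By Lemma~\ref{l:S4}(2), if $p$ is adjacent in $GK(S)$ to a prime of $Q_i$, then some element order of $S$ is divisible by both $p$ and $k_i(\tau u)$. Hence no two of $r_f$, $r_4$, $r_6$ lie in the same entry, by Lemma~\ref{l:L}(5). For the same reason, none of them shares an entry with $r_y$ or $r_z$, since these are not adjacent to $p$. The nonadjacent primes $r_y$ and $r_z$ also lie in different entries. Thus $S$ has five entries, each containing one of our five primes. This rules out $L_7^\tau(u)$, $S_8(u)$ and $O_9(u)$.

As $p$ is adjacent to neither $r_y$ nor $r_z$, Lemma~\ref{l:S4}(3) shows that $p\nmid u^2-1$. So $p$ lies in a class of $S$. This class is not an entry. Indeed, the neighbours of $p$ in $GK(S)$ meet three entries, or at least two entries other than $\{v\}$ if $S=O_8^-(u)$, and by Lemma~\ref{l:S4}(1) no prime of an entry has this property. By Table~\ref{tab:S}, either $S=L_8^\tau(u)$ and $p\in Q_3$, or $S=O_{12}^+(u)$ and $p\in Q_4$. We now use Lemma~\ref{l:S4}(4).

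In the first case $r_y$ and $r_z$ represent $Q_7$ and $Q_8$. The one in $Q_8$ is adjacent to the one of $r_f$, $r_4$, $r_6$ that lies in $Q_4$. By Lemma~\ref{l:L}(2), this happens only if $L=L_8^\varepsilon(q)$ and the two primes are $r_8$ and $r_4$. As $r_8$ was arbitrary, (1) holds.

In the second case $r_y$ and $r_z$ represent $Q_5$ and $Q_{10}$. Two of $r_f$, $r_4$, $r_6$ lie in $Q_3\cup Q_6$ and so are adjacent. Hence $L\neq L_8^\varepsilon(q)$, and (2) holds.
\end{proof}

\begin{prop}\label{p:last}
Neither case of Lemma~\ref{l:five} is possible.
\end{prop}

\begin{proof}
In both cases $v\notin R_8$, so $k_8=(q^4+1)/2$ lies in $\omega(S)$ by Lemmas \ref{l:K} and \ref{l:large}.

In case (1), $k_8$ divides $k_8(u)$, and the element order $(u^8-1)/((8,u-\tau)(u-\tau))$ of $S$ divides $m_8$. Therefore
$$\frac{u^7}{12}<\frac{u^8-1}{8(u+1)}\leq m_8\leq\frac{q^8-1}{2(q-1)}<\frac{3q^7}{4}.$$
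It follows that $u^4<4q^4$ and $k_8(u)<8k_8$. The prime divisors of $k_8(u)$ are at least $17$, so $k_8(u)=k_8$. For odd $u$ this means that $u=q$. For even $u$ it means that $q^4-1=2u^4$ is a power of $2$, although it has the odd divisor $(q^2+1)/2>1$.

In case (2), $k_8$ divides $\Phi_5(a)$, where $a=u$ or $a=-u$, because $Q_5$ and $Q_{10}$ are not adjacent in $GK(S)$. By Lemma~\ref{l:o12}, we have $\Phi_5(a)<q^4<2k_8$. Hence $\Phi_5(a)=k_8$, that is,
$$q^4-1=2a(a+1)(a^2+1).$$
Since $p\in Q_4$, the right side is divisible by $p$, while the left side is not.
\end{proof}

This contradiction proves Theorem~\ref{t:main}. Together with Lemma~\ref{l:red} it gives Theorem~\ref{t:cor}, and Theorem~\ref{t:t4} follows as explained in the introduction.

\end{document}
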